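\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb,mathtools,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\1{{\mathds{1}}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\gA{\mathfrak{A}}
\def\gH{\mathfrak{H}}
\def\gQ{\mathfrak{Q}}
\def\gm{\mathfrak{m}}
\def\bH{\mathbf{H}}
\def\bP{\mathbf{P}}
\def\bV{\mathbf{V}}
\def\bL{\boldsymbol{\Lambda}}
\def\ba{\boldsymbol{\alpha}}
\def\bs{\boldsymbol{\sigma}}
\def\rd{\mathrm{d}}
\def\ri{\mathrm{i}}
\def\ev{\mathrm{ev}}
\def\od{\mathrm{odd}}
\def\la{\langle}
\def\ra{\rangle}

\title[Energy Levels of Light Atoms and Molecules]{The Energy Levels of Light Atoms and Molecules: Breit--Pauli Term and Third Order Asymptotics}
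\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the bound state energies of the no-pair Dirac--Coulomb and Dirac--Coulomb--Breit Hamiltonians for large velocity of light $c$, for any number of electrons and point nuclei. The term of order $c^{-2}$ is given by the Breit--Pauli operator. It is followed by an explicit contact term of order $c^{-3}$ and a remainder $O(c^{-4+\epsilon})$. For the Coulomb interaction in the Furry picture the contact term is the one predicted by Sucher in 1958. We also find its exact dependence on the choice of the Dirac sea. The proof carries Meng and Siedentop's method of changing the picture over to correlated states.
\end{abstract}

\maketitle

\section{Introduction and outline of paper}

The spectra of light atoms and molecules are computed in two steps. One solves the Schr\"odinger equation and then adds the expectation of the Breit--Pauli operator (Breit \cite{Breit}, Bethe and Salpeter \cite[\S 39]{BetheSalpeter}), which is of order $c^{-2}$ in the velocity of light $c$. This recipe explains, for instance, the fine structure of helium. It is not an instance of regular perturbation theory, though. The correction contains $-p^4$, delta functions, and potentials as singular as $|x|^{-3}$, and its second order contribution diverges.

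The relativistic many-electron Hamiltonians from which the recipe ought to follow are the no-pair operators of Brown and Ravenhall \cite{BrownRavenhall} and Sucher \cite{Sucher1980}. They confine each electron to the positive spectral subspace of a one-particle Dirac operator. The choice of that operator is called the picture. Mittleman \cite{Mittleman} argued that the picture should be chosen to make the energy maximal.

A formal calculation by Sucher \cite{Sucher1958} for helium predicts that the Breit--Pauli term of the no-pair energy is followed by an odd power of $c$, namely by
\begin{equation}\label{eq:sucher}
 -c^{-3}\left(\frac\pi2+\frac53\right)\la\psi,\delta(x_1-x_2)\psi\ra .
\end{equation}
Ferenc, Jeszenszki, and M\'atyus \cite{JFM,FJM} solved two-electron no-pair equations numerically for many values of $c$ and found close agreement with \eqref{eq:sucher}. They also compared their data with the formal terms containing one and two Breit interactions (see the review \cite{MFJM}).

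The mathematical results on this limit concern one electron or mean-field theories. The eigenvalues of the Dirac operator are analytic in $c^{-2}$ (Gesztesy, Grosse, and Thaller \cite{GGT}, see also Hunziker \cite{Hunziker}). Esteban and S\'er\'e \cite{EstebanSere} proved that Dirac--Fock theory converges to Hartree--Fock theory. Meng \cite{Meng} showed that the two ground state energies differ by $O(c^{-2})$ and, for regular nuclear potentials, identified the difference up to $o(c^{-2})$. For many-particle no-pair operators the essential spectrum and the existence of eigenvalues are understood (Morozov and Vugalter \cite{MorozovVugalter}, Matte and Stockmeyer \cite{MatteStockmeyer}). However, we know of no published proof that these eigenvalues obey the Breit--Pauli formula, nor of \eqref{eq:sucher}.

We will prove both. The result covers every discrete level, degenerate or not, of every atom or molecule with point nuclei, with or without the Breit interaction, in a class of pictures that contains the free, Furry, and mean-field pictures.

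Our treatment of the picture comes from Meng and Siedentop \cite{MengSiedentop}, who studied the opposite regime of nuclear charges proportional to $c$. They project a stationary state of one picture onto the electron space of another. The linear change of the energy drops out because the change of the projection is off-diagonal to leading order, and the quadratic change is expressed through the resolvent on the Dirac sea. This gave them an upper bound on the ground state energy. We apply the same projection to a correlated approximate eigenfunction and show that it remains an approximate eigenfunction. The bound then becomes two-sided and extends to excited states. Moreover, we evaluate the quadratic change exactly to leading order. The state that we project is the Schr\"odinger eigenfunction iterated once in the relativistic equation, a device used formally by Salpeter \cite{Salpeter} and Sucher \cite{Sucher1958}.

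Section \ref{sec:main} defines the operators and states the results. Section \ref{sec:pictures} describes the admissible pictures and estimates their projections. Section \ref{sec:proof} contains the proof of the main theorem. Appendix \ref{app:sing} extracts contact terms from Coulomb singularities, and Appendix \ref{app:const} evaluates their coefficients.

\section{Notations and main results}\label{sec:main}

We use Hartree units. We fix the number $N\geq1$ of electrons and $K$ nuclei of charges $Z_k>0$ at distinct points $R_k$. On $\gH:=L^2(\R^3:\C^4)$ we set
\[
 D:=c\,\ba\cdot p+c^2\beta,\qquad V(x):=-\sum_{k=1}^K\frac{Z_k}{|x-R_k|},
\]
where $p=-\ri\nabla$ and the Dirac matrices are in the standard representation. With $y=x_i-x_j$ and $\hat y=y/|y|$, the interaction of two electrons is
\[
 W_{ij}:=\frac1{|y|}-b\,\frac{\ba_i\cdot\ba_j+(\ba_i\cdot\hat y)(\ba_j\cdot\hat y)}{2|y|}.
\]
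Here $b\in\R$ is fixed. The values $b=0$ and $b=1$ give the Coulomb and the Coulomb--Breit interaction. We write
\[
 U:=\sum_jV(x_j)+\sum_{i<j}W_{ij},\qquad \bH:=\sum_{j}(D_j-c^2)+U,
\]
and $U_0$ for the scalar function obtained from $U$ by putting $b=0$.

A picture is given by a potential
\begin{equation}\label{eq:A}
 A=\sum_{k=1}^K\frac{z_k}{|x-R_k|}+B
\end{equation}
with real $z_k$ and a bounded selfadjoint operator $B$. Its electron space is the range of $P_A:=\1_{(0,\infty)}(D+V+A)$. The usual choices are the following.
\begin{itemize}
\item \textbf{Furry picture:} $A=0$.
\item \textbf{Free picture:} $z_k=Z_k$ and $B=0$.
\item \textbf{Mean-field pictures:} $z_k=0$, and $B$ is a Hartree or Hartree--Fock potential.
\end{itemize}
For large $c$ the form $\la\Xi,\bH\Xi\ra$ is closed and bounded from below on
\[
 \gQ_A^N:=H^{\frac12}(\R^{3N}:\C^{4^N})\cap\bigwedge_{j=1}^NP_A\gH
\]
(Lemma \ref{lem:form}). The associated operator is the no-pair Hamiltonian $H_{c,A}$. We denote its min-max values by $\lambda_1(c,A)\leq\lambda_2(c,A)\leq\dots$.

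The Schr\"odinger operator $H^{\rm NR}:=\frac12\sum_jp_j^2+U_0$ acts on the antisymmetric functions in $H^2(\R^{3N}:\C^{2^N})$. Its min-max values are $E_1\leq E_2\leq\dots\leq\Sigma\leq0$, where $\Sigma$ is the bottom of its essential spectrum. With the Pauli matrices $\bs$ we put
\[
 \pi_j:=\bs_j\cdot p_j,\qquad
 w_{ij}:=-\frac{\bs_i\cdot\bs_j+(\bs_i\cdot\hat y)(\bs_j\cdot\hat y)}{2|y|},
\]
and define the Breit--Pauli form on $H^2$ by
\begin{equation}\label{eq:BP}
\begin{split}
 \cE^{\rm BP}[\psi]:={}&-\frac18\sum_j\|p_j^2\psi\|^2
 +\frac14\sum_j\Big(\la\pi_j\psi,U_0\pi_j\psi\ra-\Re\la p_j^2\psi,U_0\psi\ra\Big)\\
 &+\frac b2\sum_{i<j}\Re\Big(\la\pi_i\psi,w_{ij}\pi_j\psi\ra+\la\pi_i\pi_j\psi,w_{ij}\psi\ra\Big).
\end{split}
\end{equation}
This is the familiar operator of \cite[\S 39]{BetheSalpeter} before the derivatives are carried out. The first sum is the mass-velocity term. The second is the form of the Darwin and spin-orbit terms $\sum_j(\frac18\Delta_jU_0+\frac14\bs_j\cdot(\nabla_jU_0\times p_j))$. The third comprises the orbit-orbit, spin-other-orbit, and spin-spin terms.

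Functions in $H^2$ have traces on planes of codimension three. Thus we can set
\[
 \cC[\psi]:=\sum_{i<j}\big\|\psi|_{x_i=x_j}\big\|^2,\qquad
 \rho_\psi(R_k):=\sum_j\big\|\psi|_{x_j=R_k}\big\|^2 .
\]
These are the expectations of $\sum_{i<j}\delta(x_i-x_j)$ and $\sum_j\delta(x_j-R_k)$. Finally, let
\begin{equation}\label{eq:Sb}
 S_b:=-\Big(\frac\pi2+\frac53\Big)+4b\Big(\frac\pi2+1\Big)-4b^2\Big(\frac\pi2-1\Big).
\end{equation}
So $S_0$ is the constant in \eqref{eq:sucher} and $S_1=\frac{19}3-\frac\pi2$.

Throughout we fix $s\in(0,\frac12)$ and $M\geq\max_kZ_k$. They determine the set $\gA_c$ of admissible potentials (see Definition \ref{def:A}).

\begin{theorem}\label{th:main}
Let $E<\Sigma$ be an eigenvalue of $H^{\rm NR}$ with eigenspace $\cN$ of dimension $m$, say $E=E_{n+1}=\dots=E_{n+m}$. For $A\in\gA_c$ let $\varepsilon_1(c,A)\leq\dots\leq\varepsilon_m(c,A)$ be the eigenvalues of the form
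\begin{equation}\label{eq:M}
 \boxed{\cM_{c,A}[\psi]:=\frac{\cE^{\rm BP}[\psi]}{c^2}
 +\frac1{c^3}\Big(S_b\,\cC[\psi]-\frac43\sum_{k=1}^Kz_k^2\,\rho_\psi(R_k)\Big)}
\end{equation}
on $\cN$. There are constants $C$ and $c_0$ such that for all $c\geq c_0$, $A\in\gA_c$, and $l=1,\dots,m$ the number $\lambda_{n+l}(c,A)$ is a discrete eigenvalue of $H_{c,A}$ and
\begin{equation}\label{eq:main}
 \boxed{\big|\lambda_{n+l}(c,A)-E-\varepsilon_l(c,A)\big|\leq Cc^{-3-2s}.}
\end{equation}
\end{theorem}

The Furry and the free picture are admissible for every $s<\frac12$, so that their remainder is $O(c^{-4+\epsilon})$ for every $\epsilon>0$.

The first consequence is that the Furry picture solves Mittleman's maximization problem over $\gA_c$ through third order, for each discrete level.

\begin{corollary}\label{cor:mittleman}
If $E_l<\Sigma$, then $\sup_{A\in\gA_c}\lambda_l(c,A)=\lambda_l(c,0)+O(c^{-3-2s})$. The same holds with $\lambda_l(c,0)$ replaced by the eigenvalue in any admissible picture with $z_1=\dots=z_K=0$.
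\end{corollary}
\begin{proof}
We have $\cM_{c,A}\leq\cM_{c,0}$, with equality if all $z_k$ vanish.
\end{proof}

The second is that the fine structure of an atom has no term of third order.

\begin{corollary}\label{cor:fine}
Let $K=1$ and assume that $\cN$ is an $LS$-term, i.e., irreducible under the group $SO(3)\times SU(2)$ of separate rotations of positions and spins. Let $\varepsilon^{\rm BP}_1\leq\dots\leq\varepsilon^{\rm BP}_m$ be the eigenvalues of $\cE^{\rm BP}$ on $\cN$. Then, uniformly in $A\in\gA_c$,
\[
 \lambda_{n+l}(c,A)-\lambda_{n+l'}(c,A)=c^{-2}(\varepsilon^{\rm BP}_l-\varepsilon^{\rm BP}_{l'})+O(c^{-3-2s}).
\]
\end{corollary}
\begin{proof}
Both contact forms are invariant under the group. By Schur's lemma they are multiples of $\|\psi\|^2$ on $\cN$.
\end{proof}

We add three comments.
\begin{itemize}
\item For $N=K=1$ the third order vanishes in the Furry picture, as Sommerfeld's formula requires. In the free picture the ground state lies lower by $\frac4{3\pi}Z_1^5c^{-3}+O(c^{-4+\epsilon})$. These two one-electron equations were compared by Hardekopf and Sucher \cite{HardekopfSucher}.
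\item For $N=2$ and $E_1<\Sigma$, as for helium or the hydrogen molecule, the ground state is a singlet with continuous and strictly positive spatial part. Hence $\cC[\psi]>0$. For $b=0$ the coefficient of $c^{-3}$ is then strictly negative in every admissible picture. So the analyticity in $c^{-2}$ known for one Dirac electron fails for two.
\item The theorem is about the no-pair model. Quantum electrodynamics adds radiative, retardation, and pair terms at third order. Within the model, two-body computations indicate a next term of order $c^{-4}\log c$ (Ferenc and M\'atyus \cite{FM}). We do not identify that term.
\end{itemize}

\section{Admissible potentials and their projections}\label{sec:pictures}

We write $\la\xi\ra=(1+|\xi|^2)^{1/2}$, $p=(p_1,\dots,p_N)$, and $\|u\|_r=\|\la p\ra^ru\|$. The constants in $\lesssim$, $\simeq$, and $O(\cdot)$ do not depend on $c$ or on $A\in\gA_c$, and $c$ is always large. We set
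\[
 q:=\frac pc,\quad \omega:=\la q\ra,\quad\omega_j:=\la q_j\ra,\quad
 T_j:=c^2(\omega_j-1),\quad T:=\sum_jT_j,\quad t:=\frac{|p|^2}2 .
\]
From $T_j=p_j^2/(\omega_j+1)$ and $\frac12p_j^2-T_j=\frac12p_j^2|q_j|^2/(\omega_j+1)^2$ we get
\begin{equation}\label{eq:T}
 \omega\leq\la p\ra\leq c\,\omega,\qquad T+1\simeq\frac{\la p\ra^2}\omega,\qquad
 0\leq t-T\leq t\min\{1,\tfrac14|q|^2\}.
\end{equation}
The energy norm is $\|u\|_+:=\|(T+1)^{1/2}u\|\gtrsim\|u\|_{1/2}$. We use the same symbols for one particle. One-particle estimates will be applied to the $j$-th variable, with weights in $p_j$.

\subsection{Admissible potentials}

\begin{definition}\label{def:A}
A potential of the form \eqref{eq:A} is admissible, $A\in\gA_c$, if $|z_k|\leq M$ for all $k$ and
\[
 \|B\|_{L^2\to L^2}+\|B\|_{H^{1+s}\to H^{1+s}}+c\,\|[\beta,B]\|_{H^{1+s}\to H^s}\leq M.
\]
\end{definition}

We abbreviate $V':=V+A$, $D':=D+V'$, and $P:=P_A$. For $r\geq0$ we have $\|u\|_r\simeq\sum_i\|\la p_i\ra^ru\|$. By this and interpolation, $B_j$ is bounded on $H^r(\R^{3N})$ for $0\leq r\leq1+s$. Together with Lemma \ref{lem:coulomb}(i) this yields
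\begin{equation}\label{eq:hardy}
 \|Uu\|_r+\|U_0u\|_r+\|V'_ju\|_r\lesssim\|u\|_{r+1},\qquad -1\leq r\leq s .
\end{equation}

\subsection{Examples}

All Coulomb potentials ($B=0$, $|z_k|\leq M$) are admissible. For suitable $M$, the next lemma adds the Hartree and Hartree--Fock potentials of finitely many orbitals whose lower components are of order $1/c$. The orbitals may depend on $c$.

\begin{lemma}
Assume $\|\varphi\|_{1+s}+c\|(1-\beta)\varphi\|_{1+s}\leq M'$. Then $|\varphi|^2*|\cdot|^{-1}$ and the exchange operator $X_\varphi u:=\big((\varphi^*u)*|\cdot|^{-1}\big)\varphi$ satisfy the bound on $B$ in Definition \ref{def:A} with a constant depending only on $M'$ and $s$.
\end{lemma}
\begin{proof}
Let $v=(\varphi^*u)*|\cdot|^{-1}$. Hardy's and Sobolev's inequalities give
\[
 \|v\|_{L^\infty}\lesssim\|\varphi\|_1\|u\|,\qquad
 \|\nabla v\|_{L^\infty}+\|\Delta v\|_{L^3}\lesssim\|\varphi\|_1\|u\|_1.
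\]
Hence multiplication by $v$ has norm $\lesssim\|\varphi\|_1\|u\|_1$ on $L^2$ and $H^2$, and therefore on $H^{1+s}$. It follows that both operators are bounded on $L^2$ and $H^{1+s}$. The first commutes with $\beta$. For the second, $\beta[\beta,X_\varphi]=X_\varphi-X_{\beta\varphi}$. By sesquilinearity in $\varphi$, its norm on $H^{1+s}$ is $\lesssim\|\varphi\|_{1+s}\|(1-\beta)\varphi\|_{1+s}$.
\end{proof}

\subsection{The projections}

Let $\Lambda:=\1_{(0,\infty)}(D)$, $Q:=P-\Lambda$, and
\[
 f(x):=\frac{\1_{(-\infty,0)}(x)}{c^2-x}.
\]
The operator $f(D')$ is the resolvent on the Dirac sea that appears in \cite[Section 4.1]{MengSiedentop}, taken at the energy $c^2$.

\begin{lemma}\label{lem:proj}
The operator $D'$ is selfadjoint on $H^1(\R^3:\C^4)$, $0\notin\sigma(D')$, and
\begin{gather}
 \|\omega^{1/2}Qu\|\lesssim c^{-2}\|(T+1)^{1/2}u\|,\label{eq:Q0}\\
 \|Qu\|_{1/2}\lesssim c^{-1}\|u\|_{1/2},\qquad \|Qu\|_{1/2}\lesssim c^{-\frac32-s}\|u\|_{1+s},\label{eq:Q1}\\
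 \|(f(D')-f(D))u\|_{-s}\lesssim c^{-3-2s}\|u\|_s.\label{eq:f}
\end{gather}
\end{lemma}
\begin{proof}
For $\eta\in\R$ let $G=(D+\ri\eta)^{-1}$. Since $G^*G=(c^4\omega^2+\eta^2)^{-1}$,
\begin{equation}\label{eq:G}
 \|G\|_{H^r\to H^{r+\theta}}\leq c^{-\theta}|c^2+\ri\eta|^{\theta-1},\qquad0\leq\theta\leq1.
\end{equation}
By \eqref{eq:hardy}, $V'G$ has norm $O(1/c)$ on $H^r$ for $|r|\leq s$. This gives the first two claims and
\[
 (D'+\ri\eta)^{-1}-G=-G\cV G,\qquad \cV:=(1+V'G)^{-1}V',
\]
where $\cV:H^{r+1}\to H^r$ is bounded uniformly in $\eta$ and $c$.

The resolvent formula for the sign function gives $Q=-\frac1{2\pi}\int_\R G\cV G\,\rd\eta$. By the Schwarz inequality and $\int_\R G^*G\,\rd\eta=\pi c^{-2}\omega^{-1}$,
\[
 |\la v,Qu\ra|\lesssim c^{-2}\|\omega^{-1/2}v\|_{-r}\|\omega^{-1/2}u\|_{r+1}.
\]
Thus $\|\omega^{1/2}Qu\|_r\lesssim c^{-2}\|\omega^{-1/2}u\|_{r+1}$ for $|r|\leq s$. In view of \eqref{eq:T}, the case $r=0$ gives \eqref{eq:Q0} and the first bound in \eqref{eq:Q1}. The case $r=s$ gives the second bound, because $\la p\ra^{1/2-s}\leq c^{1/2-s}\omega^{1/2}$.

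For real $x\neq0$ the residue theorem shows $f(x)=-\frac1{2\pi}\int_\R(x+\ri\eta)^{-1}(c^2+\ri\eta)^{-1}\rd\eta$. Hence
\[
 f(D')-f(D)=\frac1{2\pi}\int_\R G\cV G\,\frac{\rd\eta}{c^2+\ri\eta}.
\]
We use \eqref{eq:G} with $\theta=1-2s$ for the right factor $G$ and with $\theta=0$ for the left one. The norm from $H^s$ to $H^{-s}$ is then at most a constant times
\[
 c^{2s-1}\int_\R|c^2+\ri\eta|^{-2-2s}\rd\eta\simeq c^{-3-2s}.\qedhere
\]
\end{proof}

We also need the free projection explicitly. For $J\subset\{1,\dots,N\}$ let $\iota_J:\C^{2^N}\to\C^{4^N}$ place the spinors of the electrons in $J$ in the lower components and all others in the upper components. We write $\iota$, $\iota_j$, $\iota_{ij}$ for $J=\emptyset,\{j\},\{i,j\}$. With $\triangle$ denoting the symmetric difference,
\begin{equation}\label{eq:Uiota}
 U\iota_J=\iota_JU_0+b\sum_{i<j}\iota_{J\triangle\{i,j\}}w_{ij}.
\end{equation}
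The projection $\bL:=\Lambda_1\cdots\Lambda_N$ is the Fourier multiplier $\bL(q)=\Phi(q)\Phi(q)^*$, where
\begin{equation}\label{eq:Phi}
 \Phi(q):=\bigotimes_{j=1}^N\frac1{\sqrt{2\omega_j(\omega_j+1)}}\begin{pmatrix}\omega_j+1\\ \bs\cdot q_j\end{pmatrix}.
\end{equation}
This isometry is smooth in $q$ with bounded gradient. Its Taylor series begins with $\iota+\Phi_1+\Phi_2$, where
\[
 \Phi_1(q)=\frac12\sum_j\iota_j\,\bs_j\cdot q_j,\qquad
 \Phi_2(q)=-\frac{|q|^2}8\iota+\frac14\sum_{i<j}\iota_{ij}(\bs_i\cdot q_i)(\bs_j\cdot q_j).
\]

\subsection{The energy form}

Let $\bP:=P_1\cdots P_N$. By \eqref{eq:Q1} each $P_j$ is bounded on $H^{1/2}(\R^{3N})$, uniformly in $c$. In particular, $\gQ_A^N$ is dense in $\bigwedge^NP\gH$.

\begin{lemma}\label{lem:form}
There is a constant $C_0$ such that for $\Xi\in\gQ_A^N$
\begin{gather}
 \|\bL^\perp\Xi\|\lesssim c^{-2}\|\Xi\|_+,\label{eq:small}\\
 \tfrac12\|\Xi\|_+^2\leq\la\Xi,(\bH+C_0)\Xi\ra\lesssim\|\Xi\|_+^2.\label{eq:coercive}
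\end{gather}
In particular the form is closed. Moreover, $\lambda_l(c,A)\geq E_l-O(c^{-1/4})$ for every $l$.
\end{lemma}
\begin{proof}
Since $P_j\Xi=\Xi$, we have $\Lambda_j^\perp\Xi=Q_j\Xi$. So \eqref{eq:Q0} gives \eqref{eq:small}. As $D_j-c^2=T_j-2c^2\omega_j\Lambda_j^\perp$, it also gives
\begin{equation}\label{eq:formT}
 \la\Xi,\bH\Xi\ra=\la\Xi,(T+U)\Xi\ra+O(c^{-2})\|\Xi\|_+^2.
\end{equation}
Now $|\la\Xi,U\Xi\ra|\lesssim\|\Xi\|_{1/2}^2$ by \eqref{eq:hardy}, and $T+1\gtrsim\la p\ra\min\{\la p\ra,c\}$ by \eqref{eq:T}. This proves \eqref{eq:coercive}.

For the last claim let $\vartheta=\1_{\{|p|^2\leq c\}}$ and $u=\iota^*\vartheta\Xi$. Then $u$ is antisymmetric and
\[
 \Xi-\iota u=(1-\vartheta)\Xi+\vartheta(1-\iota\iota^*)\bL\Xi+\vartheta(1-\iota\iota^*)\bL^\perp\Xi.
\]
The $H^{1/2}$-norms of the three terms are at most a constant times $\|\Xi\|_+$ multiplied by $c^{-1/4}$, $c^{-1/2}$, and $c^{-7/4}$, respectively. Here we used $|(1-\iota\iota^*)\bL(q)|\lesssim|q|$ and \eqref{eq:small}. Furthermore $t\leq(1+1/c)T$ on the support of $\vartheta$, and $\iota^*U\iota=U_0$. Hence \eqref{eq:formT} implies
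\[
 \la u,H^{\rm NR}u\ra\leq\la\Xi,\bH\Xi\ra+O(c^{-1/4})\|\Xi\|_+^2,\qquad
 \|u\|^2=\|\Xi\|^2+O(c^{-1/4})\|\Xi\|_+^2.
\]
Since $E_l\leq0$, we may assume $-C_0\leq\lambda_l(c,A)<0$. Choose an $l$-dimensional subspace of $\gQ_A^N$ on which $\bH\leq\lambda_l(c,A)+1/c$. There $\|\Xi\|_+\lesssim\|\Xi\|$ by \eqref{eq:coercive}. So $\Xi\mapsto u$ is injective on it, and the min-max principle gives the claim.
\end{proof}

\section{Asymptotic behavior of the energy levels}\label{sec:proof}

We will deduce Theorem \ref{th:main} from the following construction of approximate eigenfunctions.

\begin{theorem}\label{th:trial}
Let $E$ and $\cN$ be as in Theorem \ref{th:main}. There is a linear map $\cN\to\gQ_A^N\cap H^1$, $\psi\mapsto\Psi_A$, such that for $\|\psi\|=1$ and all $\Xi\in\gQ_A^N$
\begin{align}
 \|\Psi_A\|^2&=1+O(c^{-\frac32-s}),\label{eq:norm}\\
 |\la\Xi,(\bH-E)\Psi_A\ra|&\lesssim c^{-\frac32-s}\|\Xi\|_+,\label{eq:residual}\\
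 \la\Psi_A,(\bH-E)\Psi_A\ra&=\cM_{c,A}[\psi]+O(c^{-3-2s}).\label{eq:energy}
\end{align}
\end{theorem}

\subsection{The trial state and some identities}

Let $\psi\in\cN$ be normalized. Since $E<0$, we can set
\[
 g_0:=(t-E)^{-1},\qquad g:=(T-E)^{-1},\qquad F:=U\iota\psi .
\]
By \eqref{eq:Uiota} the Schr\"odinger equation reads $\psi=-g_0\iota^*F$. As $\psi\in H^2$, \eqref{eq:hardy} gives
\begin{equation}\label{eq:reg}
 \|F\|_s\lesssim1,\qquad\text{and hence}\qquad\|\psi\|_{2+s}\lesssim1.
\end{equation}
No further regularity of $\psi$ will be needed. We define the antisymmetric functions
\begin{equation}\label{eq:trial}
 \Psi:=-g\bL F,\qquad\Psi_A:=\bP\Psi,\qquad\chi:=\Psi-\iota\psi,\qquad\zeta:=\Psi-\Psi_A .
\end{equation}
On the range of $\bL$ we have $D_j-c^2=T_j$. Therefore
\begin{equation}\label{eq:HPsi}
 (\bH-E)\Psi=U\Psi-\bL F=\bL^\perp U\Psi+\bL U\chi.
\end{equation}

We call a spinor even or odd if it is an eigenvector of $\Gamma:=\beta\otimes\dots\otimes\beta$ with eigenvalue $1$ or $-1$, and set $\Pi:=\frac12(1+\Gamma)$. The potential $U$ commutes with $\Gamma$, so $F$ is even. Let $\bL_\ev$ and $\bL_\od$ be the even and the odd part of the function $q\mapsto\bL(q)$. Since $\Gamma\bL(q)\Gamma=\bL(-q)$, the former preserves the parity of spinors and the latter reverses it. Near $q=0$,
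\[
 \bL_\ev=\iota\iota^*+\bL^{(2)}+O(|q|^4),\qquad \bL_\od=\bL^{(1)}+O(|q|^3),
\]
where $\bL^{(1)}=\Phi_1\iota^*+\iota\Phi_1^*$ and $\bL^{(2)}=\Phi_2\iota^*+\Phi_1\Phi_1^*+\iota\Phi_2^*$. Note that $\Phi_1^*F=0$ by parity.

\begin{lemma}\label{lem:chi}
We have $\chi=\chi_\ev+c^{-1}\Phi_1(p)\psi+\chi_\od$ with even $\chi_\ev$ and odd $\chi_\od$, and
\begin{gather}
 \|\chi\|_{1+s}\lesssim c^{-1},\qquad\|\Psi\|_{1+s}+\|(T+1)\Psi\|_s\lesssim1,\label{eq:chi1}\\
 \|\chi_\ev\|_{1/2}+\|\chi_\od\|_{1/2}\lesssim c^{-\frac32-s},\qquad\|\chi_\od\|_{-s}\lesssim c^{-2-2s}.\label{eq:chi2}
\end{gather}
\end{lemma}
\begin{proof}
Because $\iota\psi=-g_0\iota\iota^*F$ and $\Phi_1(q)\psi=-g_0\bL^{(1)}(q)F$, the decomposition holds with
\[
 \chi_\ev=-(g\bL_\ev-g_0\iota\iota^*)F,\qquad\chi_\od=-(g\bL_\od-g_0\bL^{(1)}(q))F.
\]
By \eqref{eq:T}, $g\lesssim\omega\la p\ra^{-2}$ and $0\leq g-g_0=gg_0(t-T)\lesssim\la p\ra^{-2}\min\{|q|,|q|^2\}$. Hence
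\[
 |\hat\chi_\ev|\lesssim\frac{\min\{|q|,|q|^2\}}{\la p\ra^2}|\hat F|,\qquad
 |\hat\chi_\od|\lesssim\frac{\min\{|q|,|q|^3\}}{\la p\ra^2}|\hat F|.
\]
We bound the minima by $|q|^\theta$ with $\theta=1$, with $\theta=\frac32+s$, and, for $\chi_\od$, with $\theta=2+2s$. The claims then follow from \eqref{eq:reg} and the boundedness of $(T+1)g$.
\end{proof}

The next lemma describes what is lost when $\Psi$ is projected into the picture $A$. Formula \eqref{eq:MS} in its proof is the version for our state of the identity of Meng and Siedentop \cite[Section 4.1]{MengSiedentop}.

\begin{lemma}\label{lem:zeta}
We have
\begin{equation}\label{eq:zeta}
 \|\zeta\|_{1/2}\lesssim c^{-\frac32-s},\qquad
 \Big\|\zeta+\sum_jf(D_j)V_j'\Psi\Big\|_{-s}\lesssim c^{-3-2s}.
\end{equation}
\end{lemma}
\begin{proof}
Since $\Lambda_j\Psi=\Psi$, we have $P_j^\perp\Psi=-Q_j\Psi$. Telescoping twice gives
\begin{equation}\label{eq:tele}
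 \zeta=\sum_jP_1\cdots P_{j-1}P_j^\perp\Psi=\sum_jP_j^\perp\Psi-\sum_{i<j}P_1\cdots P_{i-1}Q_iQ_j\Psi.
\end{equation}
By \eqref{eq:Q1} and \eqref{eq:chi1}, $\|\la p_j\ra^{1/2}Q_j\Psi\|\lesssim c^{-3/2-s}$. For $i\neq j$, \eqref{eq:Q0} yields
\[
 c^2\|\la p_i\ra^{1/2}Q_j\Psi\|+c^4\|Q_iQ_j\Psi\|\lesssim\|(T_i+1)^{1/2}(T_j+1)^{1/2}\Psi\|\lesssim1.
\]
As the $P_i$ are uniformly bounded on $H^{1/2}$, the first claim follows. We also see that the last sum in \eqref{eq:tele} is $O(c^{-4})$ in $L^2$.

By the definition of $f$, $P^\perp=-f(D')(D'-c^2)$. Moreover $f(D_j)T_j\Psi=0$. Thus
\begin{equation}\label{eq:MS}
 P_j^\perp\Psi=-f(D_j')(T_j+V_j')\Psi=-f(D_j)V_j'\Psi-\big(f(D_j')-f(D_j)\big)(T_j+V_j')\Psi.
\end{equation}
Since $\|(T_j+V'_j)\Psi\|_s\lesssim1$, the second claim follows from \eqref{eq:f}.
\end{proof}

Finally, we fix the notation for the singularities of $U$. A \emph{channel} $a$ is either a nuclear channel $(j,k)$, with $y_a:=x_j-R_k$, or a pair $\{i,j\}$, $i<j$, with $y_a:=x_i-x_j$. We put $\Omega_a:=1$ in the first case and $\Omega_a:=|y_a|W_{ij}$ in the second, and
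\[
 F_a:=\frac{\Omega_a}{|y_a|}\,\iota\psi,\qquad\psi_a:=\psi|_{y_a=0}.
\]
Then
\begin{equation}\label{eq:Fsum}
 F=\sum_{i<j}F_{\{i,j\}}-\sum_{j,k}Z_kF_{(j,k)}.
\end{equation}
A \emph{symbol} is a matrix-valued $C^1$-function $\mu$ on $\R^{3N}\setminus\{0\}$, independent of $c$, with
\[
 |\mu(q)|\lesssim\min\{1,|q|^2\},\qquad|\nabla\mu(q)|\lesssim\min\{1,|q|\}.
\]
Lemma \ref{lem:contact} in Appendix \ref{app:sing} states that for every symbol
\begin{equation}\label{eq:contact}
 \la F_{a'},\mu(p/c)F_a\ra=c^{-1}\delta_{aa'}\,\cJ_a(\mu)+O(c^{-1-2s}),
\end{equation}
where $\cJ_a(\mu)$ is the explicit integral \eqref{eq:J}.

\subsection{Proof of Theorem \ref{th:trial}}

\begin{proof}
Let $\bV':=\sum_jV_j'$ and $\bH':=\sum_j(D_j'-c^2)$, so that $\bH=\bH'+U-\bV'$. The projection $\bP$ preserves $H^1$, which is the intersection of the domains of the $D_j'$, and commutes with $\bH'$ there. In particular $\Psi_A\in\gQ_A^N\cap H^1$.

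\medskip
\textbf{The norm.} By parity,
\[
 \|\Psi_A\|^2=\|\Psi\|^2-\|\zeta\|^2=1+2\Re\la\iota\psi,\chi_\ev\ra+\|\chi\|^2-\|\zeta\|^2.
\]
Lemmata \ref{lem:chi} and \ref{lem:zeta} give \eqref{eq:norm}.

\medskip
\textbf{The residual.} For $\Xi\in\gQ_A^N$ we have $\la\Xi,(\bH'-E)\zeta\ra=0$. With \eqref{eq:HPsi} we get
\[
\begin{split}
 \la\Xi,(\bH-E)\Psi_A\ra={}&\la\bL^\perp\Xi,U\Psi\ra+\la\bL\Xi,U(\chi_\ev+\chi_\od)\ra\\
 &-\la\Xi,(U-\bV')\zeta\ra+c^{-1}\la\bL\Xi,U\Phi_1(p)\psi\ra.
\end{split}
\]
The first term is $O(c^{-2})\|\Xi\|_+$ by \eqref{eq:small}. The second and third are $O(c^{-3/2-s})\|\Xi\|_{1/2}$ by \eqref{eq:hardy} with $r=-\frac12$, \eqref{eq:chi2}, and \eqref{eq:zeta}. In the last term $U\Phi_1(p)\psi$ is odd and bounded in $L^2$, while
\[
 |(1-\Pi)\bL(q)|\lesssim\min\{1,|q|\}\lesssim c^{-1}(T+1)^{1/2}.
\]
So this term is $O(c^{-2})\|\Xi\|_+$, and \eqref{eq:residual} follows.

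\medskip
\textbf{The energy.} Since $\bP$ commutes with $\bH'$, we have $\la\zeta,(\bH'-E)\zeta\ra=\la\zeta,(\bH'-E)\Psi\ra$. We insert $\Psi_A=\Psi-\zeta$ and obtain
\begin{equation}\label{eq:decomp}
 \la\Psi_A,(\bH-E)\Psi_A\ra=\underbrace{\la\Psi,(\bH-E)\Psi\ra}_{=:I}
 +\underbrace{\Re\la\zeta,Y\ra}_{=:II}+\underbrace{\la\zeta,(U-\bV')\zeta\ra}_{=:III},
\end{equation}
where
\[
 Y:=(\bH'-E)\Psi-2(\bH-E)\Psi=\bL F-(2U-\bV')\Psi .
\]

\medskip
\textbf{Estimate on $I$.} By \eqref{eq:HPsi} and parity,
\[
 I=\la\Psi,U\chi\ra=\la F,\chi_\ev\ra+\la\chi,U\chi\ra.
\]
In the second term the even and odd parts of $\chi$ do not couple. By \eqref{eq:hardy} and \eqref{eq:chi2}, the terms quadratic in $\chi_\ev$ or $\chi_\od$ are $O(c^{-3-2s})$. So is the mixed term, which is bounded by $2c^{-1}\|U\Phi_1(p)\psi\|_s\|\chi_\od\|_{-s}$. Therefore
\begin{equation}\label{eq:I1}
 \la\chi,U\chi\ra=c^{-2}\la\Phi_1(p)\psi,U\Phi_1(p)\psi\ra+O(c^{-3-2s}).
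\end{equation}

In the first term we separate the order $c^{-2}$. For $p\neq0$ define
\[
 \gm_E(p):=g\bL_\ev(q)-g_0\Big(\iota\iota^*+\frac{g_0}{8c^2}\sum_j|p_j|^4\,\iota\iota^*+\bL^{(2)}(q)\Big).
\]
Using $g_0\iota^*F=-\psi$ and $\Phi_1^*F=0$ we find
\begin{equation}\label{eq:I2}
 \la F,\chi_\ev\ra=c^{-2}\Big(-\frac18\sum_j\|p_j^2\psi\|^2+2\Re\la\Phi_2(p)\psi,F\ra\Big)-\la F,\gm_EF\ra .
\end{equation}
By \eqref{eq:Uiota}, the explicit terms in \eqref{eq:I1} and \eqref{eq:I2} add up to $c^{-2}\cE^{\rm BP}[\psi]$.

Next we remove $E$ from $\gm_E$. Regarding $E\leq0$ as a parameter, we have
\[
 \partial_E\gm_E=g^2\bL_\ev(q)-g_0^2\Big(\iota\iota^*+\frac{g_0}{4c^2}\sum_j|p_j|^4\,\iota\iota^*+\bL^{(2)}(q)\Big).
\]
We claim that this is $O(c^{-4})$ uniformly in $p\neq0$ and $E\leq0$. Note that $g_0\leq2|p|^{-2}$. For $|q|\geq1$ each term is bounded by a constant times $T^{-2}$ or $g_0^2|q|^2$, and both are $O(c^{-4})$. For $|q|\leq1$ we write $g=g_0/(1-x)$ with
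\[
 x=g_0(t-T)=\frac{g_0}{8c^2}\sum_j|p_j|^4+O(|q|^4),\qquad0\leq x\leq\tfrac14|q|^2 .
\]
Expanding $(1-x)^{-2}$ and $\bL_\ev$ gives $\partial_E\gm_E=O(g_0^2|q|^4)=O(c^{-4})$, as claimed.

Hence $\gm_E=\gm_0+O(c^{-4})$. Moreover $\gm_0(p)=c^{-2}\mu_0(p/c)$, where
\begin{equation}\label{eq:mu0}
 \mu_0(q):=\frac{\bL_\ev(q)}{\tau(q)}-\frac2{|q|^2}\Big(\iota\iota^*+\frac{\sum_j|q_j|^4}{4|q|^2}\iota\iota^*+\bL^{(2)}(q)\Big),
 \qquad\tau(q):=\sum_j(\la q_j\ra-1).
\end{equation}
This is a symbol. For $|q|\leq1$ this follows from the expansion of $\bL_\ev$ and from $\tau=\frac12|q|^2-\frac18\sum_j|q_j|^4+O(|q|^6)$, both of which may be differentiated. For $|q|\geq1$ it holds because $\tau\gtrsim1$, the gradients of $\tau$ and $\bL_\ev$ are bounded, and the subtracted terms are homogeneous of degree $-2$ or $0$.

By Lemma \ref{lem:const}, $\cJ_a(\mu_0)$ equals $\frac43\|\psi_a\|^2$ for nuclear channels and $-S_b\|\psi_a\|^2$ for pairs. So \eqref{eq:Fsum} and \eqref{eq:contact} give
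\begin{equation}\label{eq:I}
 I=c^{-2}\cE^{\rm BP}[\psi]+c^{-3}\Big(S_b\,\cC[\psi]-\frac43\sum_kZ_k^2\rho_\psi(R_k)\Big)+O(c^{-3-2s}).
\end{equation}

\medskip
\textbf{Estimate on $II$.} We have $\|Y\|_s\lesssim1$, so by \eqref{eq:zeta} we may replace $\zeta$ by $-\sum_jf(D_j)V_j'\Psi$. This vector is orthogonal to the range of $\bL$, and the term $\bL F$ in $Y$ drops out. Furthermore $\Lambda_iV_j'\Psi=V_j'\Psi$ for $i\neq j$. Thus $f(D_j)V'_j\Psi=c^{-2}\kappa_j^2V_j'\Psi$ with the selfadjoint multiplier
\[
 \kappa_j:=(\omega_j+1)^{-1/2}\Lambda_j^\perp\prod_{i\neq j}\Lambda_i .
\]
With $X_j:=V_j'\Psi$ and $X_0:=(2U-\bV')\Psi$ we arrive at
\[
 II=c^{-2}\sum_{j=1}^N\Re\la\kappa_jX_j,\kappa_jX_0\ra+O(c^{-3-2s}).
\]
As a function of $q$, $\kappa_j$ is bounded and has a bounded gradient. Since $\kappa_j(0)=2^{-1/2}\iota_j\iota_j^*$ annihilates even spinors,
\begin{equation}\label{eq:kappa}
 |\kappa_j(q)\Pi|\lesssim\min\{1,|q|\}.
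\end{equation}
Consequently $\mu_j:=\Pi\kappa_j^2\Pi$ is a symbol.

Dropping $B$ and replacing $\Psi$ by $\iota\psi$ turns $X_j$ and $X_0$ into the even functions
\[
 \tilde X_j=-\sum_k(Z_k-z_k)F_{(j,k)},\qquad
 \tilde X_0=2\sum_{i<i'}F_{\{i,i'\}}-\sum_{i,k}(Z_k+z_k)F_{(i,k)}.
\]
We claim that for $\nu\in\{0,j\}$
\begin{equation}\label{eq:X}
 \|\kappa_j\tilde X_\nu\|_{-s}\lesssim c^{-2s},\qquad\|\kappa_j(X_\nu-\tilde X_\nu)\|_s\lesssim c^{-1}.
\end{equation}
The first bound follows from \eqref{eq:kappa}, $\min\{1,|q|\}\leq|q|^{2s}$, and $\|F_a\|_s\lesssim1$. For the second we split $B=B^\ev+B^\od$ with $B^\od=\frac12\beta[\beta,B]$, so that $B^\ev$ commutes with $\beta$. Then $X_\nu-\tilde X_\nu$ is a linear combination of terms of three kinds.
\begin{itemize}
\item The terms $U\chi$ and $V_i'\chi$ are $O(1/c)$ in $H^s$ by \eqref{eq:hardy} and \eqref{eq:chi1}.
\item By Definition \ref{def:A}, $\|B_i^\od\iota\psi\|_s\lesssim c^{-1}\|\psi\|_{1+2s}\lesssim c^{-1}$.
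\item The terms $B_i^\ev\iota\psi$ are even and bounded in $H^{1+s}$. By \eqref{eq:kappa}, their images under $\kappa_j$ are $O(1/c)$ in $H^s$.
\end{itemize}
This proves \eqref{eq:X}. It follows that
\[
 \la\kappa_jX_j,\kappa_jX_0\ra=\la\tilde X_j,\mu_j(p/c)\tilde X_0\ra+O(c^{-1-2s}).
\]
Now we apply \eqref{eq:contact}. Since $\cJ_{(j,k)}(\mu_j)=\frac43\|\psi_{(j,k)}\|^2$ by Lemma \ref{lem:const}, we get
\begin{equation}\label{eq:II}
 II=\frac4{3c^3}\sum_k(Z_k^2-z_k^2)\rho_\psi(R_k)+O(c^{-3-2s}).
\end{equation}

\medskip
\textbf{Estimate on $III$.} By \eqref{eq:hardy} and \eqref{eq:zeta},
\begin{equation}\label{eq:III}
 |III|\lesssim\|\zeta\|_{1/2}^2\lesssim c^{-3-2s}.
\end{equation}

\medskip
\textbf{Conclusion.} We insert \eqref{eq:I}, \eqref{eq:II}, and \eqref{eq:III} into \eqref{eq:decomp}. The terms containing $Z_k^2$ cancel, and \eqref{eq:energy} remains.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

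The last step is the usual argument behind the Temple--Kato inequality \cite{Kato}: across a spectral gap, the error in the energy is quadratic in the residual.

\begin{proof}
Write $H=H_{c,A}$ and $\delta=c^{-3/2-s}$. Choose $\gamma>0$ such that $E+2\gamma<E_{n+m+1}$ and such that the intervals $[E'-\gamma,E'+\gamma]$ are disjoint as $E'$ runs through the distinct eigenvalues of $H^{\rm NR}$ up to $E$. Let $\cP_{E'}$ be the spectral projection of $H$ for the interval around $E'$.

For normalized $\psi\in\cN$ set $\Psi^\perp=(1-\cP_E)\Psi_A$ and $d=\||H-E|^{1/2}\Psi^\perp\|$. We use \eqref{eq:residual} with $\Xi=\mathrm{sgn}(H-E)\Psi^\perp$. By \eqref{eq:coercive}, and since $x+C_0\lesssim|x-E|$ for $|x-E|>\gamma$,
\[
 d^2\lesssim\delta\|\Xi\|_+\lesssim\delta\|(H+C_0)^{1/2}\Psi^\perp\|\lesssim\delta d.
\]
Hence $\|\Psi^\perp\|\lesssim d\lesssim\delta$. With \eqref{eq:norm} and \eqref{eq:energy} we obtain
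\begin{equation}\label{eq:ritz}
 \|\cP_E\Psi_A\|^2=1+O(\delta),\qquad
 \la\cP_E\Psi_A,(H-E)\cP_E\Psi_A\ra=\cM_{c,A}[\psi]+O(\delta^2).
\end{equation}

In particular, $\psi\mapsto\cP_E\Psi_A$ is injective. The same argument applies to every $E'$, so the rank of $\cP_{E'}$ is at least the multiplicity of $E'$. These multiplicities add up to $n+m$. On the other hand, Lemma \ref{lem:form} gives $\lambda_{n+m+1}(c,A)>E+\gamma$. So the spectral subspace of $H$ for $(-\infty,E+\gamma]$ has dimension at most $n+m$, and all ranks equal the multiplicities.

Thus the range of $\cP_E$ is spanned by eigenvectors for $\lambda_{n+1}(c,A),\dots,\lambda_{n+m}(c,A)$, and $\psi\mapsto\cP_E\Psi_A$ maps $\cN$ bijectively onto it. Since $\cM_{c,A}[\psi]=O(c^{-2})=O(\delta)$, \eqref{eq:ritz} shows that the Rayleigh quotients of $H-E$ and of $\cM_{c,A}$ at corresponding vectors differ by $O(\delta^2)$. The min-max principle now gives \eqref{eq:main}.
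\end{proof}

\appendix

\section{Coulomb singularities and contact terms}\label{app:sing}

For a channel $a$ we complete $y=y_a$ to coordinates $(y,x')\in\R^3\times\R^{3N-3}$. For $a=(j,k)$, $x'$ consists of the other electron positions. For $a=\{i,j\}$, it consists of $\frac12(x_i+x_j)$ and the other positions. The change of variables preserves the measure. We call the dual variables $(\xi,\ell)$. Let $\nu_a\xi\in\R^{3N}$ have the entry $p_j=\xi$ in the first case, the entries $p_i=\xi$, $p_j=-\xi$ in the second, and zeros elsewhere. Then
\[
 |p-\nu_a\xi|\leq|\ell|,\qquad|p|\simeq|\xi|+|\ell|.
\]
Fourier transforms are unitary. Part (i) of the next lemma is a well-known form of Hardy's inequality.

\begin{lemma}\label{lem:coulomb}
Let $v$ be a matrix-valued function of $y$ that is smooth for $y\neq0$ and homogeneous of degree $-1$.
\begin{enumerate}
\item[(i)] For $-\frac32<r<\frac12$ we have $\|vu\|_r\lesssim\|u\|_{r+1}$.
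\item[(ii)] Fix $L\geq1$. For $u\in H^{2+s}$ let $u_a=u|_{y=0}$, and let $u^{\rm sing}$ be the function whose Fourier transform in $(y,x')$ is $\1_{\{|\xi|>L\la\ell\ra\}}\hat v(\xi)\hat u_a(\ell)$. Then
\[
 \|u_a\|_{\frac12+s}+\|vu-u^{\rm sing}\|_{1+s}\lesssim\|u\|_{2+s}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplication by $v$ is convolution in $\xi$ with $\cK=(2\pi)^{-3/2}\hat v$, which is smooth away from zero and homogeneous of degree $-2$. Moreover $\hat u_a(\ell)=(2\pi)^{-3/2}\int\hat u(\xi',\ell)\rd\xi'$, and the Schwarz inequality gives the bound on $u_a$.

For the remaining bounds we fix $\ell$ and replace $\la p\ra^2$ by the equivalent weight $\la\ell\ra^2+|\xi|^2$. The weighted integral kernels are then homogeneous of degree $-3$ in $(\la\ell\ra,\xi,\xi')$. By scaling, their norms on $L^2(\R^3)$ do not depend on $\ell$. So we may take $\ell=0$.

(i) The kernel is bounded by a constant times
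\begin{equation}\label{eq:kernel}
 \la\xi\ra^r|\xi-\xi'|^{-2}\la\xi'\ra^{-r-1}.
\end{equation}
For $1<\theta<3$ we have $\int|\xi-\xi'|^{-2}\la\xi'\ra^{-\theta}\rd\xi'\lesssim\la\xi\ra^{1-\theta}$. Taking $\theta=\frac52+r$ and $\theta=\frac32-r$, we see that \eqref{eq:kernel} passes Schur's test with the function $\la\xi\ra^{-3/2}$.

(ii) The region $|\xi|\leq L$ is covered by (i) with $r=0$. For $|\xi|>L$ the Fourier transform of $vu-u^{\rm sing}$ is $\int(\cK(\xi-\xi')-\cK(\xi))\hat u(\xi')\rd\xi'$. Using the mean value theorem for $|\xi'|\leq|\xi|/2$ and the triangle inequality otherwise, we get
\[
 |\cK(\xi-\xi')-\cK(\xi)|\lesssim\frac{|\xi'|}{|\xi|\,|\xi-\xi'|^2}+\frac{\1_{\{|\xi'|>|\xi|/2\}}}{|\xi|^2}.
\]
We multiply by $\la\xi\ra^{1+s}\la\xi'\ra^{-2-s}$. Up to constants, the first term is then bounded by \eqref{eq:kernel} with $r=s$, and the second by $\la\xi\ra^{s-1}\la\xi'\ra^{-2-s}\1_{\{|\xi'|>|\xi|/2\}}$. The latter passes the same Schur test, because
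\[
 \int_{|\xi'|>|\xi|/2}\la\xi'\ra^{-\frac72-s}\rd\xi'\lesssim\la\xi\ra^{-\frac12-s},\qquad
 \int_{|\xi|<2|\xi'|}\la\xi\ra^{s-\frac52}\rd\xi\lesssim\la\xi'\ra^{\frac12+s}.\qedhere
\]
\end{proof}

We return to the eigenfunction $\psi$. For a pair $a=\{i,j\}$ the trace $\psi_a$ is antisymmetric in the spins $i$ and $j$. Hence $(\bs_i+\bs_j)\psi_a=0$, which implies
\begin{equation}\label{eq:singlet}
 \bs_i\cdot\bs_j\,\psi_a=-3\psi_a,\qquad(\bs_i\cdot\xi)(\bs_j\cdot\xi)\psi_a=-|\xi|^2\psi_a\quad(\xi\in\R^3).
\end{equation}
So in every channel $\Theta_a:=\Omega_a\iota\psi_a$ is independent of the direction of $y$. Explicitly,
\[
 \Theta_{(j,k)}=\iota\psi_{(j,k)},\qquad\Theta_{\{i,j\}}=(\iota+2b\,\iota_{ij})\psi_{\{i,j\}}.
\]

\begin{lemma}\label{lem:contact}
For every symbol $\mu$, formula \eqref{eq:contact} holds with
\begin{equation}\label{eq:J}
 \cJ_a(\mu):=\frac2\pi\int_{\R^3}\frac{\la\Theta_a,\mu(\nu_a\xi)\Theta_a\ra}{|\xi|^4}\,\rd\xi .
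\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:coulomb} and \eqref{eq:reg}, $F_a=F_a^{\rm sing}+F_a^{\rm reg}$ with
\[
 \|F_a^{\rm sing}\|_s+\|F_a^{\rm reg}\|_{1+s}+\|\Theta_a\|_{1/2}\lesssim1.
\]
The Fourier transform of $F_a^{\rm sing}$ in the original variables is
\[
 \sqrt{\tfrac2\pi}\;\1_{\{|\xi|>L\la\ell\ra\}}\,\mathrm e^{-\ri\xi\cdot R_a}\,|\xi|^{-2}\,\hat\Theta_a(\ell),
\]
where $R_a=R_k$ for $a=(j,k)$ and $R_a=0$ for pairs. Since $|\mu(p/c)|\lesssim(|p|/c)^{1+2s}$, all terms of $\la F_{a'},\mu(p/c)F_a\ra$ that contain a regular part are $O(c^{-1-2s})$. It remains to consider the two singular parts.

On the Fourier support of $F_a^{\rm sing}$, the distance from $p$ to the subspace $\nu_a\R^3$ is at most a constant times $|p|/L$. If $\nu_a\neq\nu_{a'}$, the two subspaces intersect only in zero. We fix $L$ so large that the supports are disjoint in all these cases. The corresponding terms vanish.

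If $\nu_a=\nu_{a'}$, then either $a=a'$, or the channels belong to the same electron and different nuclei. In both cases they share the variables $(\xi,\ell)$. With $R=R_{a'}-R_a$ the term in question is
\[
 \frac2\pi\int\rd\ell\int_{|\xi|>L\la\ell\ra}\frac{\mathrm e^{\ri\xi\cdot R}}{|\xi|^4}\,\hat\Theta_{a'}(\ell)^*\mu(p/c)\hat\Theta_a(\ell)\,\rd\xi .
\]
On the domain of integration,
\[
 |\mu(p/c)-\mu(\nu_a\xi/c)|\lesssim\frac{|\ell|}c\min\Big\{1,\frac{|\xi|}c\Big\}\leq c^{-1-2s}|\ell|\,|\xi|^{2s}.
\]
As $|\xi|^{2s-4}$ is integrable over $|\xi|>1$, replacing $p$ by $\nu_a\xi$ costs $O(c^{-1-2s})\|\Theta_{a'}\|_{1/2}\|\Theta_a\|_{1/2}$. Next we extend the $\xi$-integral to $\R^3$. This costs $O(c^{-2})\|\Theta_{a'}\|_{1/2}\|\Theta_a\|_{1/2}$, because $\int_{|\xi|\leq L\la\ell\ra}c^{-2}|\xi|^{-2}\rd\xi\lesssim c^{-2}\la\ell\ra$. After scaling we are left with
\[
 \frac2{\pi c}\int_{\R^3}\mathrm e^{\ri c\xi\cdot R}h(\xi)\,\rd\xi,\qquad h(\xi):=|\xi|^{-4}\la\Theta_{a'},\mu(\nu_a\xi)\Theta_a\ra .
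\]
For $a=a'$ this is $c^{-1}\cJ_a(\mu)$.

Otherwise $R\neq0$, and the shift by $\eta=\pi R/(c|R|^2)$ changes the sign of the exponential. So the integral is bounded by $\frac12\|h(\cdot+\eta)-h\|_{L^1}$. For $|\xi|\leq2|\eta|$ we use $|h(\xi)|\lesssim|\xi|^{-2}$, and elsewhere $|\nabla h(\xi)|\lesssim\min\{|\xi|^{-3},|\xi|^{-4}\}$. This bounds the integral by a constant times $|\eta|\log(1/|\eta|)\lesssim c^{-2s}$.
\end{proof}

\section{The contact coefficients}\label{app:const}

\begin{lemma}\label{lem:const}
Let $\mu_0$ be given by \eqref{eq:mu0} and $\mu_j=\Pi\kappa_j^2\Pi$. Then
\[
 \cJ_{(j,k)}(\mu_0)=\cJ_{(j,k)}(\mu_j)=\tfrac43\|\psi_{(j,k)}\|^2,\qquad
 \cJ_{\{i,j\}}(\mu_0)=-S_b\|\psi_{\{i,j\}}\|^2.
\]
\end{lemma}
\begin{proof}
Write $\varrho=|\xi|$ and $e=\sqrt{1+\varrho^2}$. All integrands will turn out to be radial, so that
\[
 \cJ_a(\mu)=8\int_0^\infty\la\Theta_a,\mu(\nu_a\xi)\Theta_a\ra\,\frac{\rd\varrho}{\varrho^2}.
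\]
The substitution $\varrho=\sinh u$ gives
\begin{equation}\label{eq:integrals}
\begin{aligned}
 \int_0^\infty\frac{\rd\varrho}{e(e+1)}&=1,&\qquad\int_0^\infty\frac{\rd\varrho}{e(e+1)^2}&=\frac13,\\
 \int_0^\infty\frac{\rd\varrho}{(e+1)^2}&=\frac23,&\int_0^\infty\frac{\rd\varrho}{e^2}&=\frac\pi2 .
\end{aligned}
\end{equation}

\medskip
\textbf{Nuclear channels.} At $q=\nu_{(j,k)}\xi$ we have $\tau=e-1$, $\iota^*\bL_\ev\iota=\frac{e+1}{2e}$, and $\iota^*\bL^{(2)}\iota=-\frac14\varrho^2$. Thus the last two terms in \eqref{eq:mu0} cancel, and
\[
 \iota^*\mu_0\iota=\frac{e+1}{2e(e-1)}-\frac2{\varrho^2}=\frac{\varrho^2}{2e(e+1)^2}.
\]
Likewise,
\[
 \iota^*\mu_j\iota=\frac1{e+1}\cdot\frac{e-1}{2e}=\frac{\varrho^2}{2e(e+1)^2}.
\]
By \eqref{eq:integrals}, both give the factor $8\cdot\frac12\cdot\frac13=\frac43$.

\medskip
\textbf{Pairs.} Let $a=\{i,j\}$. At $q=\nu_a\xi$ we have $\tau=2(e-1)$. By \eqref{eq:Phi} and \eqref{eq:singlet},
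\[
 \Phi^*\Theta_a=\Big(\frac{e+1}{2e}-2b\,\frac{(\bs_i\cdot\xi)(\bs_j\cdot\xi)}{2e(e+1)}\Big)\psi_a=\frac{e+1+2b(e-1)}{2e}\,\psi_a .
\]
Since $\Theta_a$ is even, $\la\Theta_a,\bL_\ev\Theta_a\ra=\|\Phi^*\Theta_a\|^2$. So the first term of \eqref{eq:mu0} contributes $\|\psi_a\|^2\,\mathsf n(\varrho)/(8\varrho^2)$, where
\[
\begin{split}
 \mathsf n(\varrho)&=\frac{(e+1)\big(e+1+2b(e-1)\big)^2}{e^2}\\
 &=e+3+\frac3e+\frac1{e^2}+4b\varrho^2\Big(\frac1e+\frac1{e^2}\Big)+4b^2\varrho^2\Big(\frac1e-\frac1{e^2}\Big).
\end{split}
\]
The other terms of \eqref{eq:mu0} are homogeneous of degree $-2$ or $0$, and $\mu_0=O(\varrho^2)$. Therefore they subtract from $\mathsf n$ exactly its Taylor polynomial $\mathsf n_2$ of degree two. We use
\[
 e-1-\frac{\varrho^2}2=-\frac{\varrho^4}{2(e+1)^2},\qquad
 \frac1e-1+\frac{\varrho^2}2=\frac{\varrho^4(e+2)}{2e(e+1)^2},\qquad
 \frac1{e^2}-1+\varrho^2=\frac{\varrho^4}{e^2},
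\]
together with $\frac1e-1=-\frac{\varrho^2}{e(e+1)}$ and $\frac1{e^2}-1=-\frac{\varrho^2}{e^2}$. This gives
\[
 \frac{\mathsf n-\mathsf n_2}{\varrho^4}=\frac{e+3}{e(e+1)^2}+\frac1{e^2}
 -4b\Big(\frac1{e(e+1)}+\frac1{e^2}\Big)+4b^2\Big(\frac1{e^2}-\frac1{e(e+1)}\Big).
\]
By \eqref{eq:integrals}, the integral of this function over $(0,\infty)$ is
\[
 \frac53+\frac\pi2-4b\Big(1+\frac\pi2\Big)+4b^2\Big(\frac\pi2-1\Big)=-S_b.\qedhere
\]
\end{proof}

\end{document}
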